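\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[DIV=12]{typearea}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[A short proof of the symmetry in perturbed GUE corners]
{A short proof of the parameter symmetry in the perturbed GUE corners process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov and Tikhonov showed that exponential jumps of eigenvalues transpose the parameters of the perturbed GUE corners process, and that for parameters in arithmetic progression a sweep of such jumps acts as a deterministic shift. We give a short self-contained proof. The random jump has the same effect in distribution as a deterministic mirror map, the Bender--Knuth involution, which preserves volume and exchanges two exponents in the density.

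A separate argument, with no random matrices, proves the companion result on reflected Brownian motions and extends it to whole trajectories.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Swapping two parameters}

Let $G$ be an infinite matrix from the Gaussian Unitary Ensemble (GUE), so that each of its top left corners $G_N$ has density proportional to $\exp(-\operatorname{tr}G_N^2/2)$. Fix $t>0$ and a real sequence $\mathbf a=(a_1,a_2,\ldots)$, and put
\[
H=t^{1/2}G+t\operatorname{diag}(\mathbf a).
\]
Write $\lambda^k=(\lambda^k_1\ge\dots\ge\lambda^k_k)$ for the spectrum of the $k\times k$ corner of $H$. Consecutive levels interlace, $\lambda^{k+1}_{i+1}\le\lambda^k_i\le\lambda^{k+1}_i$, which we abbreviate as $\lambda^k\prec\lambda^{k+1}$. The array $\{\lambda^k_i\}$ is the \emph{perturbed GUE corners process}. We denote its law by $\mathbf P_{\mathbf a}$.

The law of a single level $\lambda^N$ does not depend on the order of $a_1,\ldots,a_N$, but the law of the array does. Petrov and Tikhonov \cite{PT} found local Markov moves which change this order. The goal of this note is to \textbf{give a short proof of their results}.

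When all other levels are frozen, interlacing confines $\lambda^k$ to the box $\prod_{i=1}^k[c_i,d_i]$, where
\begin{equation}\label{eq:box}
c_i=\lambda^{k+1}_{i+1}\vee\lambda^{k-1}_i,\qquad
d_i=\lambda^{k+1}_i\wedge\lambda^{k-1}_{i-1}.
\end{equation}
Here $\vee$ and $\wedge$ stand for maximum and minimum, $\lambda^{k-1}_k=-\infty$, and $\lambda^{k-1}_0=+\infty$. For $\gamma\ne0$, the \emph{swap operator} $\mathscr S_k^\gamma$ draws independent exponential variables $\mathscr E_1,\ldots,\mathscr E_k$ of rate $|\gamma|$ and changes level $k$ alone:
\begin{equation}\label{eq:jump}
\lambda^k_i\mapsto
\begin{cases}
\lambda^k_i\wedge(c_i+\mathscr E_i),&\gamma>0,\\
\lambda^k_i\vee(d_i-\mathscr E_i),&\gamma<0.
\end{cases}
\end{equation}
Let $\tau_k\mathbf a$ be the sequence $\mathbf a$ with $a_k$ and $a_{k+1}$ exchanged.

\begin{theorem}[{\cite[Theorem 1.1]{PT}}; proved in Section \ref{sec:swap}]\label{thm:swap}
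If $a_k\ne a_{k+1}$, then $\mathscr S_k^{a_k-a_{k+1}}$ maps $\mathbf P_{\mathbf a}$ to $\mathbf P_{\tau_k\mathbf a}$.
\end{theorem}

\subsection{Parameters in arithmetic progression}

Fix $\alpha>0$, and let $\mathbb S^\alpha$ be the result of applying $\mathscr S_1^{\alpha},\mathscr S_2^{2\alpha},\mathscr S_3^{3\alpha},\ldots$ in this order. Each level moves only once, so the infinite composition makes sense.

\begin{theorem}[{\cite[Theorems 1.3 and 5.2]{PT}}; proved in Section \ref{sec:shift}]\label{thm:shift}
Let $a_j=-(j-1)\alpha$ for all $j$. If $\{\lambda^k_i\}$ has law $\mathbf P_{\mathbf a}$, then its image under $\mathbb S^\alpha$ has the same law as $\{\lambda^k_i-\alpha t\}$.
\end{theorem}

\subsection{Reflected Brownian motions}

Let $B_1,B_2,\ldots$ be independent Brownian motions of unit variance started from $0$, where $B_k$ has drift $-(k-1)\alpha$. Put $X_1=B_1$, and for $k\ge2$ let $X_k$ be $B_k$ reflected down off $X_{k-1}$.

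\begin{theorem}[{\cite[Theorem 1.4]{PT}}; proved in Section \ref{sec:BM}]\label{thm:BM}
Let $\mathscr E_k$, $k\ge1$, be exponential variables of rates $k\alpha$, independent of each other and of the $B_j$'s. Then for each fixed $t$,
\[
\bigl\{X_k(t)\wedge(X_{k+1}(t)+\mathscr E_k)\bigr\}_{k\ge1}\eqd\{X_k(t)-\alpha t\}_{k\ge1}.
\]
\end{theorem}

In \cite{PT} this is read off from Theorem \ref{thm:shift}, using the identity $\{X_k(t)\}\eqd\{\lambda^k_k\}$ of Ferrari and Frings \cite[Theorem 2]{FF}. We avoid that identity by a direct argument, which also gives a version for whole trajectories (Theorem \ref{thm:paths}). Such a version was asked for in \cite[Open problem 1.5]{PT}.

\subsection{Method and related work}

The only earlier proof of Theorems \ref{thm:swap} and \ref{thm:shift} known to us is the one in \cite{PT}, which follows the discrete construction of \cite{PS1}. It quotes the joint density from \cite{FF}, where it is derived with the Harish-Chandra--Itzykson--Zuber integral, and encodes Gibbs measures by harmonic functions. For the swap, it integrates the one-particle jump kernel and checks by a second integration that the law of the frozen levels is symmetric in $a_k,a_{k+1}$. For the shift, it follows the harmonic functions through a Vandermonde integral identity and a determinantal formula for the density of one level.

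We keep from \cite{PT} the reduction to independent particles in the box \eqref{eq:box}, and then compare the jump with the \emph{mirror map}
\begin{equation}\label{eq:mirror}
\lambda^k_i\mapsto c_i+d_i-\lambda^k_i,\qquad i=1,\ldots,k.
\end{equation}
A translation of one integral shows that the two have the same effect in distribution, and the mirror map transposes the parameters by inspection. The shift then follows by looking at finitely many levels, which makes rigorous an informal remark in the proof of \cite[Theorem 5.2]{PT}. Harmonic functions, unitary integrals and the computations listed above are not needed. We also derive the density, so Sections \ref{sec:density}--\ref{sec:shift} use only linear algebra and calculus.

The individual ingredients have a history. The map \eqref{eq:mirror} is the involution of Bender and Knuth \cite{BK}, in the piecewise linear form of Kirillov and Berenstein \cite{KB}. Its relevance to parameter symmetry in TASEP is noted in \cite{PS2}. Lemma \ref{lem:jump} is a restatement of \cite[Proposition 4.1]{PT} with a shorter proof. Lemma \ref{lem:lebesgue} goes back to \cite{Bar,Ner}, and we prove it by the standard bordering method (see, e.g., \cite{FF,PX}).

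Section \ref{sec:BM} rests on the Brownian Burke theorem \cite{HW,OY} and on the invariance of passage times under Pitman transforms \cite{BBO,DV}. We prove the forms that we need. These tools are used to permute parameters in last passage percolation in \cite{DV,BEMSS}. Couplings of trajectories for TASEP and $q$-TASEP were constructed by other means in \cite{PS2}.

\section{Joint density of the corners}\label{sec:density}

In this section we find the law of the first $N$ levels. All densities are taken with respect to $d\lambda^1\cdots d\lambda^N$ on the set $\lambda^1\prec\dots\prec\lambda^N$. We write $\mathsf V(x)=\prod_{i<j}(x_i-x_j)$.

\begin{lemma}\label{lem:lebesgue}
The image of Lebesgue measure on $N\times N$ Hermitian matrices under the map to $(\lambda^1,\ldots,\lambda^N)$ has density $\mathrm{const}\times\mathsf V(\lambda^N)$.
\end{lemma}

\begin{proof}
We use induction, the case $N=1$ being trivial. Fix the corner of size $N-1$. By the induction hypothesis we may assume that its eigenvalues $\mu=\lambda^{N-1}$ are distinct. Let $h$ be the last diagonal entry. Write the rest of the last column in an orthonormal eigenbasis of the corner, and let $w_1,\ldots,w_{N-1}$ be the squared moduli of its coordinates. Lebesgue measure on the last column projects to $\pi^{N-1}dh\,dw$ on $\{w_i>0\}$. With $\lambda=\lambda^N$, the characteristic polynomial is
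\begin{equation}\label{eq:charpoly}
p(z)=\prod_{j=1}^N(z-\lambda_j)
=(z-h)\prod_{j=1}^{N-1}(z-\mu_j)-\sum_{i=1}^{N-1}w_i\prod_{j\ne i}(z-\mu_j).
\end{equation}

For distinct $x_1,\ldots,x_n$, the coefficient matrix of the $n$ polynomials $\prod_{j\ne i}(z-x_j)$ has determinant $\pm\mathsf V(x)$. Indeed, multiplying it by the Vandermonde matrix evaluates the polynomials at the $x_j$'s and gives a diagonal matrix with determinant $\pm\mathsf V(x)^2$. Now differentiate the two expressions in \eqref{eq:charpoly}, noting that the coefficient of $z^{N-1}$ does not involve $w$. We find that Lebesgue measure on the non-leading coefficients of $p$ is
\[
\mathsf V(\lambda)\,d\lambda=dp=\mathsf V(\mu)\,dh\,dw .
\]
In particular, the affine map $(h,w)\mapsto p$ is a bijection from $\mathbb R^N$ to the real monic polynomials of degree $N$. By \eqref{eq:charpoly}, $w_i$ has the sign of $(-1)^ip(\mu_i)$. So all $w_i$ are positive exactly when $p$ has $N$ real roots strictly interlacing with $\mu$. Thus the last column multiplies the density by $\pi^{N-1}\mathsf V(\lambda)/\mathsf V(\mu)$ on $\{\mu\prec\lambda\}$, which completes the induction.
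\end{proof}

Put $|\lambda^j|=\sum_i\lambda^j_i$ and $|\lambda^0|=0$. Taking traces, we see that the diagonal entry $H_{jj}$ equals
\[
h_j:=|\lambda^j|-|\lambda^{j-1}|.
\]
The $N\times N$ corner $H_N$ has density $\mathrm{const}\times\exp\{-\operatorname{tr}(H_N-t\operatorname{diag}(a_1,\ldots,a_N))^2/(2t)\}$. After expanding the square, this is a function of the array. Hence, by Lemma \ref{lem:lebesgue}, the first $N$ levels under $\mathbf P_{\mathbf a}$ have density
\begin{equation}\label{eq:gibbs}
\varphi_N(\lambda^N)\,\exp\{a_1h_1+\dots+a_Nh_N\},
\end{equation}
where $\varphi_N(\lambda)=\mathrm{const}\times\mathsf V(\lambda)\prod_{i=1}^Ne^{-\lambda_i^2/(2t)-ta_i^2/2}$ and the constant does not depend on $\mathbf a$. All we shall use about $\varphi_N$ is that it is symmetric in $a_1,\ldots,a_N$.

\section{Exponential jumps and the mirror map}\label{sec:swap}

In this section we prove Theorem \ref{thm:swap}, starting with one particle.

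\begin{lemma}\label{lem:jump}
Let $\xi$ have density $Z^{-1}e^{\gamma x}$ on $[c,d]$, and let $\mathscr E$ be an independent exponential variable of rate $|\gamma|$. Then $c+d-\xi$ has the same law as $\xi\wedge(c+\mathscr E)$ if $\gamma>0$, and as $\xi\vee(d-\mathscr E)$ if $\gamma<0$.
\end{lemma}

\begin{proof}
For $\gamma>0$ and $y\in[c,d]$,
\[
\mathrm{Prob}\bigl(\xi\wedge(c+\mathscr E)>y\bigr)
=\frac{e^{-\gamma(y-c)}}{Z}\int_y^de^{\gamma x}dx
=\frac1Z\int_c^{c+d-y}e^{\gamma x}dx
=\mathrm{Prob}(c+d-\xi>y).
\]
For $\gamma<0$, apply this to $-\xi$.
\end{proof}

\begin{theorem}\label{thm:gibbs}
Let $N>k$ and $\gamma=a_k-a_{k+1}\ne0$. Then $\mathscr S_k^\gamma$ maps any probability density of the form \eqref{eq:gibbs} to the density with the same function $\varphi_N$ and with $a_k,a_{k+1}$ exchanged in the exponent.
\end{theorem}

\begin{proof}
The exponent in \eqref{eq:gibbs} depends on level $k$ only through the term $\gamma|\lambda^k|$. So, given the other levels, the $\lambda^k_i$ are independent with densities proportional to $e^{\gamma x}$ on $[c_i,d_i]$. By Lemma \ref{lem:jump}, we may replace $\mathscr S_k^\gamma$ by the mirror map \eqref{eq:mirror}.

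The mirror map is a volume preserving involution of each box, and it fixes $\lambda^N$. By \eqref{eq:box}, we have $d_1=\lambda^{k+1}_1$, $c_k=\lambda^{k+1}_{k+1}$, and $c_i+d_{i+1}=\lambda^{k+1}_{i+1}+\lambda^{k-1}_i$ for $i<k$. Adding these up, we see that the map acts as
\[
|\lambda^k|\mapsto|\lambda^{k-1}|+|\lambda^{k+1}|-|\lambda^k|.
\]
That is, it exchanges $h_k$ with $h_{k+1}$ and fixes the other $h_j$'s. In \eqref{eq:gibbs}, this is the same as exchanging $a_k$ with $a_{k+1}$.
\end{proof}

Theorem \ref{thm:swap} follows, since $\mathbf P_{\mathbf a}$ and $\mathbf P_{\tau_k\mathbf a}$ have the same $\varphi_N$ for every $N>k$.

\begin{remark}
Theorem \ref{thm:gibbs} also contains the more general \cite[Theorem 4.4]{PT}. An $\mathbf a$-Gibbs measure with harmonic functions $\{\varphi_N\}$, in the language of that paper, is a measure with densities \eqref{eq:gibbs} for all $N$. After the swap it is $\tau_k\mathbf a$-Gibbs, and $\varphi_N$ is unchanged for $N>k$ by the theorem and for $N<k$ trivially. Integrating out level $k+1$ shows that $\varphi_k$ is replaced by $\int_{\lambda^{k+1}\succ\lambda^k}\varphi_{k+1}(\lambda^{k+1})e^{a_kh_{k+1}}d\lambda^{k+1}$.
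\end{remark}

\section{Global shift}\label{sec:shift}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
By Theorem \ref{thm:swap} and induction on $n$, the operators $\mathscr S_1^\alpha,\ldots,\mathscr S_n^{n\alpha}$ carry the parameter $0$ past its $n$ successors, producing the corners process with parameters
\[
(-\alpha,-2\alpha,\ldots,-n\alpha,\ 0,\ -(n+1)\alpha,\ldots).
\]
The remaining operators do not touch the first $n$ levels. The law of these levels involves only the first $n$ parameters, which are now $a_1-\alpha,\ldots,a_n-\alpha$. So they are distributed as the first $n$ levels for the matrix $H-\alpha t\,\mathbf I$. Since $n$ is arbitrary, the proof is complete.
\end{proof}

\section{Shifting the trajectories of reflected Brownian motions}\label{sec:BM}

This section is independent of the previous three. We prove the following statement, which gives Theorem \ref{thm:BM} upon fixing $t$.

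\begin{theorem}\label{thm:paths}
There are continuous processes $Q_1,Q_2,\ldots\ge0$, determined by $B_1,B_2,\ldots$, such that:
\begin{enumerate}
\item $\bigl\{X_k(t)\wedge(X_{k+1}(t)+Q_k(t))\bigr\}_{k\ge1,\,t\ge0}\eqd\{X_k(t)-\alpha t\}_{k\ge1,\,t\ge0}$;
\item for each $t$, the $Q_k(t)$ are exponential variables of rates $k\alpha$, independent of each other and of $\{B_j(s)\}_{j\ge1,\,s\le t}$.
\end{enumerate}
\end{theorem}

\subsection{Swapping two driving paths}

For now, let the \emph{drivers} $B_j$ be any continuous paths started from $0$. By Skorokhod's lemma \cite[Lemma VI.2.1]{RY}, the reflected path is $X_k=B_k-L_k$, where $L_k$ is the unique continuous nondecreasing function with $L_k(0)=0$ which keeps $X_k\le X_{k-1}$ and grows only when $X_k=X_{k-1}$. Explicitly,
\begin{equation}\label{eq:skor}
X_k(t)=\min_{0\le s\le t}\{X_{k-1}(s)+B_k(t)-B_k(s)\}.
\end{equation}
This includes $k=1$ if we set $X_0(0)=0$ and $X_0(s)=+\infty$ for $s>0$.

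Fix $k$, suppose that $D=B_k-B_{k+1}$ tends to $+\infty$, and define
\[
m(t)=\min_{u\ge t}D(u),\qquad Q=D-m,\qquad \ell=m-m(0).
\]
Then $\ell$ is continuous, nondecreasing, and grows only when $Q=0$. By the \emph{$k$-th move} we mean replacing the drivers $(B_k,B_{k+1})$ with $(B_k-\ell,\,B_{k+1}+\ell)$.

\begin{lemma}\label{lem:move}
The $k$-th move turns $X_k$ into $X_k\wedge(X_{k+1}+Q)$ and preserves $X_j$ for all $j\ne k$.
\end{lemma}

\begin{proof}
Nothing changes for $j<k$. By \eqref{eq:skor}, the new $k$-th path at time $t$ is
\[
\min_{0\le s\le t}\{X_{k-1}(s)+B_k(t)-B_k(s)+m(s)-m(t)\}.
\]
Substitute $m(s)=m(t)\wedge\min_{s\le u\le t}D(u)$. The first option gives $X_k(t)$. The second gives
\[
\min_{0\le s\le u\le t}\{X_{k-1}(s)+B_k(u)-B_k(s)+B_{k+1}(t)-B_{k+1}(u)\}+Q(t)=X_{k+1}(t)+Q(t).
\]
Next, $X_{k+1}=(B_{k+1}+\ell)-(L_{k+1}+\ell)$ stays below the new $k$-th path. The function $L_{k+1}+\ell$ grows only when $X_{k+1}=X_k$ or $Q=0$, that is, when $X_{k+1}$ touches that path. By uniqueness, $X_{k+1}$ is preserved, and hence so are all later paths.
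\end{proof}

\begin{lemma}[Brownian Burke theorem \cite{HW,OY}]\label{lem:burke}
Let $B_k,B_{k+1}$ be independent Brownian motions with drifts $b>b'$. Then $B_k-\ell$, $B_{k+1}+\ell$ and $Q(0)$ are independent. The first two are Brownian motions with drifts $b'$ and $b$, and $Q(0)$ is exponential of rate $\gamma=b-b'$.
\end{lemma}

\begin{proof}
The process $D$ is a Brownian motion with variance $2$ and drift $\gamma$. So, for fixed $T$, the variable $Q(T)$ is exponential of rate $\gamma$ and independent of $D|_{[0,T]}$. For $0\le s\le T$ we have
\begin{equation}\label{eq:reverse}
R(s):=Q(T-s)=Q(T)+[D(T-s)-D(T)]+[\ell(T)-\ell(T-s)].
\end{equation}
Thus $R$ is a Brownian motion with variance $2$ and drift $-\gamma$, reflected at $0$ and started from the law $\gamma e^{-\gamma x}dx$. We use two textbook facts about this diffusion. It is reversible with respect to $\gamma e^{-\gamma x}dx$, its normalized speed measure \cite[Chapter II]{BS}. Its pushing term, the last bracket in \eqref{eq:reverse}, equals $\lim_{\varepsilon\searrow0}\varepsilon^{-1}\mathrm{Leb}\{u\le s\colon R(u)<\varepsilon\}$ \cite[Section VI.1]{RY}.

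By the first fact, $Q\eqd R$ on $[0,T]$. By the second, $\ell$ is the same functional of $Q$ as the pushing term is of $R$. Comparing with \eqref{eq:reverse}, we conclude that $Q-Q(0)-\ell=D-2\ell$ is a Brownian motion with variance $2$ and drift $-\gamma$, independent of $Q(0)$. The move replaces $D$ by $D-2\ell$ and preserves the sum $B_k+B_{k+1}$, which is independent of $D$. The claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:paths}}

Perform the moves $k=1,2,\ldots$ in order, each on the current drivers, and let $Q_k$ be the process $Q$ of the $k$-th move. By Lemma \ref{lem:burke}, after $n$ moves the drivers are independent Brownian motions with drifts $-\alpha,\ldots,-n\alpha,0,-(n+1)\alpha,\ldots$. By Lemma \ref{lem:move}, the first $n$ reflected paths are then $X_k\wedge(X_{k+1}+Q_k)$, $k\le n$. Subtracting $\alpha t$ from every driver subtracts it from every reflected path, so (1) holds.

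By Lemma \ref{lem:burke} again, $Q_k(0)$ is exponential of rate $k\alpha$ and independent of the drivers after the $k$-th move. These drivers determine all $Q_j(0)$ with $j>k$, which proves (2) for $t=0$. For general $t$, the sequence $\{Q_k(t)\}$ is obtained from the increments $\{B_j(t+\cdot)-B_j(t)\}$ exactly as $\{Q_k(0)\}$ is obtained from $\{B_j\}$. Hence it has the same law and is independent of the drivers up to time $t$. \qed

\begin{remark}
The conditional law of the left-hand side of (1) given the trajectories $\{X_k\}$ is a Markov operator of the kind requested in \cite[Open problem 1.5]{PT}. It looks into the future, and the displacement of the first path is nondecreasing in time. It therefore differs from the coupling by sticky Brownian motion suggested there, about which we make no claim.
\end{remark}

\end{document}
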